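# A short existence proof for Eulerian thermo-viscoelastodynamics with an energy-controlled stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roubíček proved global existence of energy-conserving weak solutions for finitely strained, heat-conducting Kelvin–Voigt solids with multipolar viscosity. We give a short self-contained proof under weaker hypotheses. It uses one approximation and one limit passage. The approximation is a time discretization along the flow, with two convex minimizations per step. A single inequality yields the gradient bound, the compactness and the time continuity of the temperature. Two auxiliary regularity clauses of the printed theorem are amended, for reasons given in Section 1.3.

## 1. The result

### 1.1 Statement

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$. Let $I=[0,T]$, $Q=I\times\Omega$, $\Sigma=I\times\Gamma$, $p>d$ and $\nu_1,\nu_2>0$. Unmarked integrals are over $\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The space
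$$V=\{v\in W^{2,p}(\Omega;\mathbb R^d):v\cdot n=0\text{ on }\Gamma\},\qquad \|v\|_V=\|v\|_2+\|\nabla^2v\|_p,$$
embeds compactly in $C^1(\bar\Omega)$. With $e(v)$ the symmetric gradient, put
$$\langle Av,\varphi\rangle=\int\nu_1e(v):e(\varphi)+\nu_2|\nabla^2v|^{p-2}\nabla^2v\cdot\nabla^2\varphi,\qquad \xi(v)=\nu_1|e(v)|^2+\nu_2|\nabla^2v|^p .$$

A free energy $\psi(F,\theta)$ defines the internal energy $E=\psi-\theta\psi_\theta$ and the stress $S=\psi_FF^\top+\psi\mathbb I$. We split off their values at zero temperature:
$$W(F)=E(F,0),\qquad U=E-W,\qquad S^0(F)=S(F,0),\qquad S^1=S-S^0 .$$
The system for the density, velocity, deformation gradient and temperature is
$$\partial_t\varrho+\operatorname{div}(\varrho v)=0,\qquad \partial_tF+(v\cdot\nabla)F=(\nabla v)F,\tag{1}$$
$$\partial_t(\varrho v)+\operatorname{div}(\varrho v\otimes v-S)+Av=\varrho g,\qquad \partial_tE+\operatorname{div}(Ev-\kappa\nabla\theta)=\xi(v)+S:\nabla v .$$
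The boundary conditions are $v\cdot n=0$, the natural free-slip conditions, and $\kappa\nabla\theta\cdot n=h$. We assume the following.

**(H1)** On $\mathrm{GL}^+(d)\times[0,\infty)$, the functions $\psi$ and $E$ are $C^1$ and $\kappa$ is continuous. The stress is symmetric, as frame indifference implies, and $|S|\le C_0(1+E)$.

**(H2)** $E_\theta>0$ for $\theta>0$. There is $\alpha\ge0$ with $(d-2)\alpha<2$ such that, for $F$ in any compact $K\subset\mathrm{GL}^+(d)$ and with positive constants $c_K,C_K$,
$$E\ge c_K\theta^{1+\alpha},\qquad |E_F|+\theta E_\theta\le C_K(1+\theta^{1+\alpha}),\qquad c_K\le\kappa\le C_K .$$

**(H3)** $\varrho_0,F_0\in W^{1,\infty}$, $\min\varrho_0>0$, $\min\det F_0>0$ and $v_0\in L^2$. The initial temperature $\theta_{\rm in}\ge0$ satisfies $E(F_0,\theta_{\rm in})\in L^1$. Finally, $g\in L^1(I;L^\infty)$ and $0\le h\in L^1(\Sigma)$.

**Theorem.** *There is a quadruple $(\varrho,v,F,\theta)$ with initial value $(\varrho_0,v_0,F_0,\theta_{\rm in})$ and the following properties.*

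*(a) Regularity. We have $\inf\varrho>0$, $\inf\det F>0$, $\theta\ge0$, and*
$$\varrho,F\in C_{\rm w}(I;W^{1,p})\cap W^{1,p}(Q),\qquad v\in C(I;L^2)\cap L^p(I;V),$$
$$\theta\in C(I;L^{1+\alpha})\cap L^\mu(I;W^{1,\mu})\quad\text{for }1\le\mu<\mu_*:=\frac{d+2+2\alpha}{d+1+\alpha}.$$

*(b) Equations. The equations (1) hold a.e. For all $t\in I$, $\varphi\in V$ and $\zeta\in C^1(\bar\Omega)$,*
$$\Big[\int\varrho v\cdot\varphi\Big]_0^t=\int_0^t\!\!\int\big((\varrho v\otimes v-S):\nabla\varphi+\varrho g\cdot\varphi\big)-\int_0^t\langle Av,\varphi\rangle,\tag{2}$$
$$\Big[\int E\zeta\Big]_0^t=\int_0^t\!\!\int\big((Ev-\kappa\nabla\theta)\cdot\nabla\zeta+(\xi(v)+S:\nabla v)\zeta\big)+\int_0^t\!\!\int_\Gamma h\zeta .\tag{3}$$
*In particular, $\partial_t(\varrho v)-\varrho g$ is given on tangential test fields by an element of $L^{p'}(I;W^{2,p}(\Omega;\mathbb R^d)^*)$.*

*(c) Energy balances. For every $t\in I$,*
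$$\Big[\int\tfrac12\varrho|v|^2\Big]_0^t=\int_0^t\!\!\int\big(\varrho g\cdot v-\xi(v)-S:\nabla v\big),\tag{4}$$
$$\Big[\int\tfrac12\varrho|v|^2+W(F)\Big]_0^t=\int_0^t\!\!\int\big(\varrho g\cdot v-\xi(v)-S^1:\nabla v\big),\tag{5}$$
$$\Big[\int\tfrac12\varrho|v|^2+E\Big]_0^t=\int_0^t\!\!\int\varrho g\cdot v+\int_0^t\!\!\int_\Gamma h .\tag{6}$$

To obtain the space-time weak formulation of [1, Definition 3.1], insert the time derivative of a time-dependent test function in (2) and (3) and integrate in $t$. (The sign of the conduction term is misprinted in that definition.)

### 1.2 Previous work and what is new

The existence theorem is due to Roubíček [1, Theorem 3.2], who improved his earlier result [2]. His hypotheses imply (H1)–(H3). He formally lets $\alpha$ depend on $K$, but the growth bounds force a single value.

The proof in [1] is the simplest I know for this system. Later Eulerian time discretizations treat the isothermal case [3] and a linearized convective model [4]. Related Lagrangian models are treated by staggered minimization in [5, 6].

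| | Proof in [1] | This proof |
|---|---|---|
| Approximation | Regularization and semi-Galerkin scheme, two parameters | One time step |
| Approximate solutions | Banach-space ODE and continuation | Convex minimization |
| Limit passages | Two | One |
| Temperature estimates | Separate $L^2$ and $L^1$ theories, with chain rules in time | One discrete inequality |
| Compactness | Generalized Aubin–Lions theorem | Arzelà–Ascoli |
| Transport theory and energy identities | Quoted from [2] | Proved in Section 2 |

Time discretization is set aside in [1] because $\psi$ is nonconvex in $F$. That obstacle disappears when $F$ is transported exactly, since the stored energy then obeys the ordinary chain rule. Exact transport also commutes with taking positive parts. This removes the convective term that is the main difficulty in the temperature estimate of [1].

The simpler proof also gives more:

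- It needs no assumption on $E_{F\theta}$ and no extension to negative temperatures.
- The range of $\alpha$ grows from $\alpha<1$ to all $\alpha\ge0$ for $d=2$, and from $\alpha<\frac12$ to $\alpha<2$ for $d=3$.
- The numerator of $\mu_*$ improves from $d+2+(2-d)\alpha$ to $d+2+2\alpha$.
- The temperature is strongly, not just weakly, continuous in time.

The ingredients have classical sources. Stepping along the flow goes back to Pironneau [7], with variational versions in [8, 9]. Discrete convexity in place of a chain rule is as in Alt and Luckhaus [10]. Truncated test functions come from [11, 12]. The choice of a good time in Section 6.3 imitates the Courant–Lebesgue lemma.

### 1.3 Two amended clauses

The theorem above contains every conclusion of [1, Theorem 3.2], with two exceptions.

**The time derivative of the momentum.** The printed theorem asserts $\partial_t(\varrho v)\in L^2(I;(H^1)^*)+L^{p'}(I;(W^{2,p})^*)$. This is false if $g$ is merely integrable in time. Take $g=b(t)e_1$ with $b\in L^1\setminus L^{p'}$, and $\varphi=\chi e_1$ with a nonzero $0\le\chi\in C_c^\infty(\Omega)$. For any solution with the other asserted properties, every term in the time derivative of the right side of (2) lies in $L^{p'}(I)$, except $b\int\varrho\chi$. So $\varrho g$ must be split off, as in (b). If also $g\in L^{p'}(I;L^1)$, then (b) gives the printed assertion.

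**The Sobolev exponent of $\varrho$ and $F$.** The printed theorem asserts $\varrho,F\in C_{\rm w}(I;W^{1,r})$ for every $r<\infty$. I prove this only for $r\le p$, which is also all that the argument in [1] yields. Step 2 there rests on the claim that transport by any $v\in L^p(I;V)$ preserves $W^{1,r}$. That claim is false for every $r>p$.

Indeed, let $0\in\Omega$ and $F_0=\mathbb I$. Take $v\in V$ equal near $0$ to $b(x_2)e_1$, where $b(s)=|s|^{2-1/r}$. For small $t>0$ we have, near $0$,
$$F=\mathbb I+t\,b'(x_2)\,e_1\otimes e_2\notin W^{1,r}.$$
Exponents $r>p$ would therefore need additional regularity of the velocity, which neither [1] nor this paper supplies. I do not decide whether they hold for the coupled system. They play no role in the definition of a solution or in the energy balances.

## 2. Preliminaries

For $F$ in a compact set $K$ and any $\varepsilon>0$, (H1) and (H2) give
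$$c(1+\theta)^{1+\alpha}\le1+U\le C(1+\theta)^{1+\alpha},\qquad |U_F|+|S|\le C(1+U),\qquad |S^1|\le\varepsilon+C_\varepsilon U.\tag{7}$$
For the last bound, note that $S^1$ is uniformly small near $\theta=0$, while $U$ has a positive lower bound away from $\theta=0$. The map $U(F,\cdot)$ is an increasing bijection of $[0,\infty)$. Its inverse $\Theta(F,\cdot)$ is jointly continuous.

We use the Arzelà–Ascoli theorem in the following form, which has the usual diagonal proof. Let $z_\tau$, with $\tau\to0$, be a sequence of maps from $I$ to a Banach space, and let $\{z_\tau(t)\}_\tau$ be precompact for each $t$. Suppose the sequence is *asymptotically equicontinuous*: for each $\varepsilon>0$ there is $\eta>0$ such that $\|z_\tau(t)-z_\tau(t')\|\le\varepsilon$ whenever $|t-t'|\le\eta$ and $\tau\le\eta$. Then a subsequence converges uniformly to a continuous map.

**Lemma 1 (transport).** *Let $v:I\to V$ be a step function with $\|v\|_{L^p(I;V)}\le R$, and let $X_t$ be its flow. Define*
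$$F(t)=(\nabla X_t\,F_0)\circ X_t^{-1},\qquad \varrho(t)=(\varrho_0/\det\nabla X_t)\circ X_t^{-1}.$$
*Then (1) holds a.e. Uniformly over all such $v$, the field $F$ takes values in a compact $K\subset\mathrm{GL}^+(d)$, $\varrho\ge c>0$, and $(\varrho,F)$ is bounded in $L^\infty(I;W^{1,p})\cap W^{1,p}(Q)$ and equicontinuous on $\bar Q$.*

*Proof.* Since $v$ is $C^1$ in space and tangential, $X_t$ is a $C^1$ diffeomorphism of $\bar\Omega$. The equation $\partial_t\nabla X=\nabla v(X)\nabla X$ and Gronwall's lemma bound $\nabla X$ and $(\nabla X)^{-1}$ uniformly. For spatially smooth $v$, differentiating once more gives
$$|\partial_t\nabla^2X|\le\|\nabla v\|_\infty|\nabla^2X|+C|\nabla^2v|\circ X .$$
Hence $\|\nabla^2X_t\|_p\le C\int_0^t\|v\|_V$. Extending $v$ to $\mathbb R^d$ and mollifying gives this bound in general.

Bi-Lipschitz changes of variables preserve $W^{1,p}$ and the chain rule. This gives the spatial bounds and (1), and (1) bounds the time derivatives in $L^p(Q)$. Thus $(\varrho,F)$ is uniformly Hölder continuous in time with values in $L^p$, and bounded in $W^{1,p}\Subset C(\bar\Omega)$. Equicontinuity follows. ∎

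Since $S^0=W'F^\top+W\mathbb I$, the chain rule turns (1) into
$$\partial_tW(F)+\operatorname{div}(W(F)v)=S^0(F):\nabla v.\tag{8}$$

**Lemma 2 (kinetic energy).** *Let $\varrho\in C(\bar Q)\cap W^{1,p}(Q)$ and $v\in L^p(I;V)\cap C_{\rm w}(I;L^2)$ satisfy the continuity equation. Let $\ell\in L^{p'}(I;V^*)$, and suppose that $m=\varrho v$ satisfies*
$$\Big[\int m\cdot\varphi\Big]_0^t=\int_0^t\!\!\int(\varrho v\otimes v:\nabla\varphi+\varrho g\cdot\varphi)-\int_0^t\langle\ell,\varphi\rangle\qquad(t\in I,\ \varphi\in V).\tag{9}$$
*Then $\mathcal K(t)=\frac12\int\varrho(t)|v(t)|^2$ is absolutely continuous on $I$, and $\mathcal K'=\int\varrho g\cdot v-\langle\ell,v\rangle$.*

*Proof.* Whenever $v(s),v(t)\in V$,
$$2\mathcal K(t)-2\mathcal K(s)=\langle m(t)-m(s),v(t)+v(s)\rangle-\int(\varrho(t)-\varrho(s))\,v(t)\cdot v(s).$$
Put $t=s+\eta$, divide by $\eta$ and let $\eta\to0$. We have $m'\in L^{p'}(I;V^*)+L^1(I;L^2)$, $\partial_t\varrho\in L^2(Q)$ and $v\in L^4(Q)$. So the right side converges in $L^1_{\rm loc}(0,T)$ to $2\langle m',v\rangle-\int\partial_t\varrho\,|v|^2$. By the continuity equation, $\int\partial_t\varrho\,|v|^2=2\int\varrho v\otimes v:\nabla v$. Hence $\mathcal K$ agrees a.e. with an absolutely continuous function $\tilde{\mathcal K}$ that has the stated derivative.

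Now fix any $t\in I$. Since $1/|s-t|$ is not integrable, there are $s_i\to t$ with $\mathcal K(s_i)=\tilde{\mathcal K}(s_i)$ and $|s_i-t|\,\|v(s_i)\|_V^p\to0$. Hölder's inequality gives
$$\Big|2\mathcal K(s_i)-\int m(t)\cdot v(s_i)\Big|=|\langle m(s_i)-m(t),v(s_i)\rangle|\le C|s_i-t|^{1/p}\|v(s_i)\|_V+o(1)\to0 .$$
By weak continuity, the left side tends to $2|\tilde{\mathcal K}(t)-\mathcal K(t)|$. ∎

## 3. The scheme

Let $\tau=T/N$, $t_k=k\tau$ and $I_k=(t_{k-1},t_k]$. Let $g_k$ and $h_k$ be the means over $I_k$ of $g$ and $\min\{h,1/\tau\}$. Write $u_k,S_k,S_k^1,\kappa_k$ for the values of $U,S,S^1,\kappa$ at $(F_k,\theta_k)$.

Start from $\varrho_0$, $F_0$, $m_0=\varrho_0v_0$ and $\theta_0=\min\{\theta_{\rm in},1/\tau\}$. For $k=1,\dots,N$, perform three steps.

**Velocity.** Find $v_k\in V$ such that, for all $\varphi\in V$,
$$\int(\varrho_{k-1}v_k-m_{k-1})\cdot\varphi+\tau\langle\ell_k,\varphi\rangle=\tau\int\varrho_{k-1}g_k\cdot\varphi,\qquad \langle\ell_k,\varphi\rangle:=\langle Av_k,\varphi\rangle+\int S_{k-1}:\nabla\varphi.\tag{10}$$
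A solution exists, because this is the Euler–Lagrange equation of the convex coercive functional
$$\int\tfrac12\varrho_{k-1}|v|^2+\tfrac{\tau\nu_1}2|e(v)|^2+\tfrac{\tau\nu_2}p|\nabla^2v|^p$$
plus a bounded linear functional on $V$.

**Transport.** Let $\Phi_k$ be the time-$\tau$ flow of $v_k$. The push-forward $P_kz=(z/\det\nabla\Phi_k)\circ\Phi_k^{-1}$ satisfies
$$\int(P_kz)\,\zeta=\int z\,(\zeta\circ\Phi_k),\qquad (P_kz)^+=P_k(z^+).$$
Put
$$\varrho_k=P_k\varrho_{k-1},\qquad m_k=P_k(\varrho_{k-1}v_k),\qquad F_k=(\nabla\Phi_k\,F_{k-1})\circ\Phi_k^{-1}.$$

**Heat.** Define the heat source and its clipped version by
$$\sigma_k=\xi(v_k)+S^1_{k-1}:\nabla v_k,\qquad f_k=\max\big\{-u_{k-1}/\tau,\ \min\{\sigma_k,1/\tau\}\big\}.$$
Then $|f_k|\le|\sigma_k|$ and $0\le u_{k-1}+\tau f_k\le u_{k-1}+1$. Put $q_k=P_k(u_{k-1}+\tau f_k)$. Find $\theta_k\ge0$ such that
$$\int u_k\zeta+\tau\int\kappa_{k-1}\nabla\theta_k\cdot\nabla\zeta=\int q_k\zeta+\tau\int_\Gamma h_k\zeta\qquad(\zeta\in H^1\cap L^\infty).\tag{11}$$
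To do so, minimize over $H^1\cap L^{2+\alpha}$ the functional
$$\int\Big(\int_0^{|\theta|}U(F_k,s)\,ds+\frac\tau2\kappa_{k-1}|\nabla\theta|^2-q_k\theta\Big)-\tau\int_\Gamma h_k\theta .$$
By induction and (7), $q_k\in L^{(2+\alpha)/(1+\alpha)}$, so this functional is convex, continuous and coercive. Since $q_k,h_k\ge0$, replacing $\theta$ by $|\theta|$ does not increase it. Hence it has a nonnegative minimizer, which solves (11).

**Notation.** For a discrete quantity $z_k$, the step function $z_\tau$ equals $z_k$ on $I_k$, and equals $z_0$ for $t\le0$ where needed. The exceptions are $\varrho_\tau$ and $F_\tau$. These denote the fields that Lemma 1 assigns to $v_\tau$, and they equal $\varrho_k$ and $F_k$ at time $t_k$. We put $a_k=\|v_k\|_{C^1}$.

## 4. Energy bounds

Put
$$\mathcal K_k=\int\frac{|m_k|^2}{2\varrho_k},\qquad \mathcal E_k=\int\big(1+E(F_k,\theta_k)\big)\ge\frac{\|S_k\|_1}{C_0}.$$
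A change of variables gives $\mathcal K_k=\frac12\int\varrho_{k-1}|v_k|^2$ for $k\ge1$. Test (10) with $v_k$, use $\int m_{k-1}\cdot v_k\le\mathcal K_{k-1}+\mathcal K_k$, and sum. Since the mass is conserved, we obtain
$$\mathcal K_j+\sum_{k\le j}\tau\langle\ell_k,v_k\rangle\le\mathcal K_0+\sum_{k\le j}\tau\int\varrho_{k-1}g_k\cdot v_k\le\mathcal K_0+G\max_{k\le j}\mathcal K_k^{1/2},\tag{12}$$
where $G=(2\int\varrho_0)^{1/2}\|g\|_{L^1(I;L^\infty)}$. Define
$$B=\mathcal K_0+\int\big(1+E(F_0,\theta_{\rm in})\big)+\|h\|_{L^1(\Sigma)}+1,\qquad M=2B+G^2 .$$

**Claim.** *For small $\tau$, $\mathcal K_j+\mathcal E_j\le M$ for all $j\le N$.*

*Proof.* This holds for $j=0$. Suppose it holds for all $j<n$. The constants below depend on $M$, but not on $n$ or $\tau$.

For $k\le n$, the symmetry of $S$ and the inequality $\|e(v)\|_\infty\le C(\|e(v)\|_2+\|\nabla^2v\|_p)$ give
$$\Big|\int S_{k-1}:\nabla v_k\Big|\le C_0M\|e(v_k)\|_\infty\le C+\frac12\int\xi(v_k).$$
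So (12) bounds $\max_{k\le n}\mathcal K_k$ and $\sum_{k\le n}\tau\int\xi(v_k)$. It therefore also bounds $\sum_{k\le n}\tau\|\operatorname{div}v_k\|_\infty$, and Liouville's formula gives $\varrho_k\ge c>0$. Consequently
$$\|v_k\|_2\le C,\qquad \sum_{k\le n}\tau\|v_k\|_V^p\le C,\qquad \tau a_k\le C\tau^{1/p'}\qquad(1\le k\le n).\tag{13}$$
Lemma 1, with the velocity extended by zero after $t_n$, now provides a compact set $K$ and a modulus of continuity for $F_\tau$. Both are independent of $n$ and $\tau$.

Fix $\varepsilon>0$, depending only on the constant in (13), such that $2\varepsilon|\Omega|\sum_{k\le n}\tau a_k\le1$. If $\tau$ is so small that $C_\varepsilon\tau a_k\le1$, then (7) gives
$$f_k-\sigma_k\le\big((\varepsilon+C_\varepsilon u_{k-1})a_k-u_{k-1}/\tau\big)^+\le\varepsilon a_k .$$
For small $\tau$ we also have $|S^0(F_\tau)-S^0(F_{k-1})|\le\varepsilon$ on $I_k\times\Omega$. Add (11) with $\zeta=1$ to (8) integrated over $I_k\times\Omega$:
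$$\mathcal E_k-\mathcal E_{k-1}\le\tau\langle\ell_k,v_k\rangle+\tau\int_\Gamma h_k+2\varepsilon|\Omega|\tau a_k .$$
Sum this and add (12). The number $Y=\max_{j\le n}(\mathcal K_j+\mathcal E_j)$ then satisfies $Y\le B+G\sqrt Y$, so $Y\le M$. The smallness required of $\tau$ did not depend on $n$. ∎

From now on $\tau$ is small. Then (13) holds with $n=N$, Lemma 1 applies on $I$, and (7) holds with a fixed $K$. Moreover,
$$\|m_k\|_2+\|u_k\|_1+\|S_k\|_1+\|\theta_k\|_{1+\alpha}\le C.\tag{14}$$

## 5. Convergence of the velocity

We pass to subsequences without relabelling. By Lemma 1, $(\varrho_\tau,F_\tau)\to(\varrho,F)$ uniformly and weakly in $W^{1,p}(Q)$, and the limit has the properties stated in (a). Also $v_\tau\rightharpoonup v$ in $L^p(I;V)$ and $\ell_\tau\rightharpoonup\ell$ in $L^{p'}(I;V^*)$. We do not yet need to identify $\ell$.

For $\zeta\in C^1(\bar\Omega)$ put $D_k\zeta=(\zeta\circ\Phi_k-\zeta)/\tau$. This is the mean of $v_k\cdot\nabla\zeta$ along a trajectory of length at most $\tau a_k$. By (13), uniformly in $k$ as $\tau\to0$,
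$$\|D_k\zeta\|_\infty\le a_k\|\zeta\|_{C^1},\qquad \|D_k\zeta-v_k\cdot\nabla\zeta\|_\infty\le o(1)\,a_k.\tag{15}$$
Summing (10) and using the definition of $m_k$ gives
$$\int(m_n-m_0)\cdot\varphi=\sum_{k\le n}\tau\Big(\int\varrho_{k-1}(v_k\cdot D_k\varphi+g_k\cdot\varphi)-\langle\ell_k,\varphi\rangle\Big).\tag{16}$$
Hence $m_\tau$ is asymptotically equicontinuous in $V^*$. It is bounded in $L^2\Subset V^*$, so it converges uniformly in $V^*$ to some $m\in C_{\rm w}(I;L^2)$ with $m(0)=\varrho_0v_0$.

By (15), $\|m_k-\varrho_{k-1}v_k\|_{V^*}\le C\tau a_k\to0$. So for every $t>0$, $v_\tau(t)$ converges to $m(t)/\varrho(t)$ weakly in $L^2$, and hence strongly in $V^*$. We may thus take $v=m/\varrho$. Dominated convergence and Ehrling's inequality $\|z\|_{C^1}\le\varepsilon\|z\|_V+C_\varepsilon\|z\|_{V^*}$ give
$$v_\tau\to v\quad\text{in }L^p(I;C^1(\bar\Omega)).\tag{17}$$
Therefore (1) holds in the limit. Since $g_\tau\to g$ in $L^1(I;L^2)$, (16) converges to (9), and Lemma 2 applies.

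Compare Lemma 2 on $[0,T]$ with the first inequality in (12) for $j=N$. The gravity terms converge, and $\liminf\mathcal K_N\ge\mathcal K(T)$ by weak lower semicontinuity. Hence
$$\limsup_{\tau\to0}\int_0^T\langle\ell_\tau,v_\tau-v\rangle\le0 .$$
The stress part of this integral tends to zero by (14) and (17). Also $\int_0^T\langle Av,v_\tau-v\rangle\to0$ by weak convergence. Since $p>2$, we have $\langle Av_\tau-Av,v_\tau-v\rangle\ge c\|\nabla^2(v_\tau-v)\|_p^p$. It follows that
$$v_\tau\to v\ \text{ in }L^p(I;V),\qquad \xi(v_\tau)\to\xi(v)\ \text{ in }L^1(Q).\tag{18}$$

## 6. Convergence of the temperature

Everything in this section comes from one inequality, for the thermal energy above a temperature profile $w$.

**Lemma 3.** *Let $w\in H^1(\Omega)$ with $0\le w\le L$, and let $0<\delta\le1$. Put*
$$H_k=\frac1\delta\int_0^\delta\!\!\int\big(u_k-U(F_k,w+s)\big)^+dx\,ds,\qquad \gamma_k=|P_kf_k|+C_1a_k(1+u_k).$$
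*There are constants $c,C_1>0$ depending only on the data, and $C_L$ depending also on $L$, such that*
$$\begin{aligned}H_k-H_{k-1}+\frac{c\tau}\delta\int_{\{w<\theta_k<w+\delta\}}|\nabla\theta_k|^2\le{}&\tau\int_{\{\theta_k>w\}}\gamma_k+\tau\int_{\Gamma\cap\{\theta_k>w\}}h_k\\&+C_L\tau\Big(a_k\|\nabla w\|_2+\frac{\|\nabla w\|_2^2}\delta\Big).\end{aligned}\tag{19}$$

*Proof.* Fix $s\in(0,\delta)$ and put $b_k=U(F_k,w+s)$. Let $\chi$ be the indicator function of $\{u_k>b_k\}=\{\theta_k>w+s\}$. Since $P_k$ preserves integrals and positive parts,
$$\int(u_{k-1}-b_{k-1})^+\ge\int\chi\,P_k(u_{k-1}-b_{k-1}).$$
Therefore
$$\int(u_k-b_k)^+-\int(u_{k-1}-b_{k-1})^+\le\int\chi\,(u_k-P_ku_{k-1})+\int\chi\,|b_k-P_kb_{k-1}|.\tag{20}$$

Along a trajectory during $I_k$, the Jacobian changes by a factor $1+O(\tau a_k)$, and $F_\tau$ follows a path in $K$ of length $O(\tau a_k)$. By (7) and the boundedness of $U_\theta$ on $K\times[0,L+1]$,
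$$|b_k-P_kb_{k-1}|\le C_1\tau a_k(1+b_k)+C_L|w-w\circ\Phi_k^{-1}| .$$
Here $b_k<u_k$ wherever $\chi=1$. Integration along the flow gives $\|w-w\circ\Phi_k^{-1}\|_1\le C\tau a_k\|\nabla w\|_2$.

Now average (20) over $s$. The mean of $\chi$ is $\beta=\min\{1,(\theta_k-w)^+/\delta\}$, which is admissible in (11). This gives
$$\int\beta\,(u_k-P_ku_{k-1})=\tau\int\beta P_kf_k+\tau\int_\Gamma\beta h_k-\frac\tau\delta\int_{\{w<\theta_k<w+\delta\}}\kappa_{k-1}\nabla\theta_k\cdot\nabla(\theta_k-w).$$
Conclude with $\nabla\theta_k\cdot\nabla(\theta_k-w)\ge\frac12|\nabla\theta_k|^2-\frac12|\nabla w|^2$. ∎

### 6.1 Constant profiles give the gradient bound

By (7),
$$|f_k|\le\xi(v_k)+Ca_k(1+u_{k-1}).\tag{21}$$
So $\gamma_\tau$ is bounded in $L^1(Q)$. Sum (19) over $k$ with $\delta=1$ and $w=i\in\{0,1,2,\dots\}$. With $C$ independent of $i$,
$$\iint_{\{i<\theta_\tau<i+1\}}|\nabla\theta_\tau|^2\le C.\tag{22}$$
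For $0<\varepsilon<1$, multiply by $(1+i)^{-1-\varepsilon}$ and sum over $i$:
$$\iint_Q(1+\theta_\tau)^{-1-\varepsilon}|\nabla\theta_\tau|^2\le C_\varepsilon .$$
Thus $y=(1+\theta_\tau)^{(1-\varepsilon)/2}$ is bounded in $L^2(I;H^1)$. By (14) it is also bounded in $L^\infty(I;L^q)$ with $q=2(1+\alpha)/(1-\varepsilon)$. The Gagliardo–Nirenberg inequality $\int y^{2+2q/d}\le C\|y\|_{H^1}^2\|y\|_q^{2q/d}$ then bounds $\theta_\tau$ in $L^\lambda(Q)$, where
$$\lambda=1-\varepsilon+2(1+\alpha)/d .$$
For $\mu=2\lambda/(\lambda+1+\varepsilon)\le\lambda$, Young's inequality gives
$$|\nabla\theta_\tau|^\mu\le(1+\theta_\tau)^{-1-\varepsilon}|\nabla\theta_\tau|^2+(1+\theta_\tau)^\lambda .$$
As $\varepsilon\to0$, this $\mu$ tends to $\mu_*$. So $\theta_\tau$ is bounded in $L^\mu(I;W^{1,\mu})$ for every $1\le\mu<\mu_*$.

### 6.2 High profiles give uniformly small tails

Since $(d-2)\alpha<2$, we have $\lambda>1+\alpha$ for small $\varepsilon$. Hence $u_\tau$ is equi-integrable on $Q$. So is $u_\tau(\cdot-\tau)$, because $u_0\le U(F_0,\theta_{\rm in})$.

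Multiplication by $a_\tau$ preserves this property. Indeed, by (13) and (14), the times at which $a_\tau>\Lambda$ contribute at most $C\Lambda^{1-p}$ to the integral. By (18), (21) and the uniform bounds on the Jacobians, $\gamma_\tau$ is therefore equi-integrable on $Q$. Also $h_\tau\to h$ in $L^1(\Sigma)$.

By Section 6.1, $\theta_\tau$ and its trace are bounded in $L^1$. So $\{\theta_\tau>L-1\}$ has measure $O(1/L)$ both in $Q$ and in $\Sigma$. Summing (19) with $w=L-1$ and $\delta=1$ gives
$$\sup_{\tau,k}\int\big(u_k-U(F_k,L)\big)^+\to0\qquad(L\to\infty).\tag{23}$$

### 6.3 Earlier temperatures as profiles give compactness

Fix $\varepsilon>0$. Choose a smooth $w_0\ge0$ with $\|u_0-U(F_0,w_0)\|_1\le\varepsilon$ for all small $\tau$. By (23) and (22), we can choose $L\ge\max w_0$ so that, with $w_j=\min\{\theta_j,L\}$ for $j\ge1$,
$$\|u_j-U(F_j,w_j)\|_1\le\varepsilon\quad(j\ge0),\qquad \int_{-1}^T\|\nabla w_\tau\|_2^2\,dt\le C_\varepsilon.\tag{24}$$
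Choose $\delta$ so that $|\Omega|\,\big(U(F,\theta+\delta)-U(F,\theta)\big)\le\varepsilon$ on $K\times[0,L]$.

Let $j\le n$, and use Lemma 3 with $w=w_j$. Then $H_j\le\varepsilon$, and
$$\int(u_n-u_j)^+\le H_n+2\varepsilon+\|U(F_n,w_j)-U(F_j,w_j)\|_1 .$$
Taking $\zeta=1$ in (11) gives $\int(u_j-u_n)\le\sum_{j<k\le n}\tau\int\gamma_k$. Now sum (19) over $j<k\le n$. Using $|z|=2z^+-z$ and $a_k\|\nabla w\|_2\le a_k^2+\|\nabla w\|_2^2$, we obtain
$$\|u_n-u_j\|_1\le6\varepsilon+C_\varepsilon(t_n-t_j)\|\nabla w_j\|_2^2+\omega_\varepsilon(t_n-t_j).\tag{25}$$
Here $\omega_\varepsilon$ is nondecreasing and independent of $\tau$, and $\omega_\varepsilon(0+)=0$. It collects the modulus of continuity of $F_\tau$ and the integrals over $(t_j,t_n)$ of the equi-integrable functions $\gamma_\tau$, $h_\tau$ and $a_\tau^2$.

It remains to choose $j$ well. Let $t\in I$ and $\tau\le\eta<1$. Since
$$\int_{t-\sqrt\eta}^{t-\eta}\frac{ds}{t-s}=\tfrac12|\ln\eta|,$$
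(24) provides $s\in(t-\sqrt\eta,\,t-\eta)$ with
$$(t-s)\|\nabla w_\tau(s)\|_2^2\le C_\varepsilon/|\ln\eta| .$$
Let $j$ be the index with $s\in I_j$, or $j=0$ if $s\le0$. If $t'\in[t,t+\eta]\cap I$ has index $n$, then $t_n-t_j\le3(t-s)\le3\sqrt\eta$. So (25) gives, for a sufficiently small $\eta=\eta(\varepsilon)$ and all $\tau\le\eta$,
$$\|u_\tau(t')-u_j\|_1\le7\varepsilon\qquad\text{for all }t'\in[t,t+\eta]\cap I .$$

This proves asymptotic equicontinuity of $u_\tau$ in $L^1$. It also places $u_\tau(t)$ within $8\varepsilon$ of $U(F_j,w_j)$. The $H^1$ norm of that function is bounded in terms of $\varepsilon$ alone, because $t-s\ge\eta$. By Rellich's theorem, $\{u_\tau(t)\}_\tau$ is totally bounded in $L^1$. The Arzelà–Ascoli theorem yields
$$\sup_{t\in I}\|u_\tau(t)-u(t)\|_1\to0,\qquad 0\le u\in C(I;L^1),\qquad u(0)=U(F_0,\theta_{\rm in}).\tag{26}$$

## 7. Passage to the limit

Define $\theta=\Theta(F,u)\ge0$. By (7), the superposition operators $(F,u)\mapsto\Theta(F,u)$ and $(F,u)\mapsto S(F,\Theta(F,u))$ are continuous from $C(\bar\Omega;K)\times L^1_+$ into $L^{1+\alpha}$ and $L^1$, respectively. By (26), $\theta\in C(I;L^{1+\alpha})$ and $\theta(0)=\theta_{\rm in}$. Moreover $\theta_\tau\to\theta$ and $S_\tau\to S(F,\theta)$ in these norms, uniformly in time. The same holds after a delay by $\tau$.

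By Section 6.1, $\theta_\tau\rightharpoonup\theta$ in $L^\mu(I;W^{1,\mu})$ for $1<\mu<\mu_*$. The conductivities $\kappa_\tau(\cdot-\tau)$ are bounded and converge in measure. So the heat fluxes converge weakly in $L^1(Q)$ to $\kappa(F,\theta)\nabla\theta$.

**Momentum.** The convergence of the stress and (18) identify
$$\langle\ell,\varphi\rangle=\langle Av,\varphi\rangle+\int S:\nabla\varphi .$$
Thus (9) is (2), and Lemma 2 gives (4). The map $t\mapsto\sqrt\varrho\,v$ is weakly continuous in $L^2$ and has continuous norm, so $v\in C(I;L^2)$. This completes (a).

**The clipping disappears.** We have $\sigma_\tau\to\sigma:=\xi(v)+S^1(F,\theta):\nabla v$ in $L^1(Q)$. Along a subsequence, $\sigma_\tau\to\sigma$ and $u_\tau(\cdot-\tau)\to u$ a.e.

- Where $u>0$, eventually $f_\tau=\sigma_\tau$.
- Where $u=0$, we have $\theta=0$ and hence $\sigma=\xi(v)\ge0$. There, eventually $|f_\tau-\sigma_\tau|\le\max\{-\sigma_\tau,0\}\to0$.

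Since $|f_\tau|\le|\sigma_\tau|$, Vitali's theorem gives $f_\tau\to\sigma$ in $L^1(Q)$.

**Heat.** Summing (11) with $\zeta\in C^1(\bar\Omega)$ gives
$$\int(u_n-u_0)\zeta=\sum_{k\le n}\tau\Big(\int\big(u_{k-1}D_k\zeta+f_k\,\zeta\circ\Phi_k-\kappa_{k-1}\nabla\theta_k\cdot\nabla\zeta\big)+\int_\Gamma h_k\zeta\Big).$$
By (15), (17), (26) and the convergences above, for every $t\in I$,
$$\Big[\int u\zeta\Big]_0^t=\int_0^t\!\!\int\big((uv-\kappa\nabla\theta)\cdot\nabla\zeta+\sigma\zeta\big)+\int_0^t\!\!\int_\Gamma h\zeta .$$
Adding (8), tested with $\zeta$, gives (3). This completes (b).

**Energy balances.** Adding (8), integrated over $(0,t)\times\Omega$, to (4) gives (5). Adding (3) with $\zeta=1$ to (4) gives (6). The theorem is proved. ∎
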